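\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cok}{Cok}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Kida's formula for graphs with arbitrary inertia groups}
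\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known analogues of Kida's formula for ramified towers of graphs require every vertex that is unramified in the tower to stay unramified in the finite covering.
We remove this restriction.
For any finite Galois group, we bound the growth of the $\mu$-invariant from below by the Tate cohomology of the inertia groups, and we show that the bound is optimal up to a constant depending only on the group and on $p$.
For $p$-groups, we determine exactly which families of inertia groups admit a Kida formula when the bound is attained, and we prove that formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Classical Iwasawa theory}

Fix a prime $p$.
The $p$-parts of the class numbers in a $\Z_p$-extension of number fields are governed by two invariants $\lambda$ and $\mu$.
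For cyclotomic $\Z_p$-extensions of CM-fields with $\mu = 0$, Kida \cite{Kid80} found a Riemann--Hurwitz formula for the minus part of $\lambda$ in a finite $p$-extension.
In other $\Z_p$-extensions, a prime may split completely.
Iwasawa \cite{Iwa73} produced positive $\mu$-invariants by letting such primes ramify in a finite $p$-extension.
This paper asks what becomes of Kida's formula in the corresponding situation for graphs.

\subsection{Iwasawa theory for graphs}

Let $\Gamma \simeq \Z_p^d$ with $d \geq 1$, and let $X_\infty/X$ be a possibly ramified $\Gamma$-covering of finite connected graphs.
The number $\kappa(X_n)$ of spanning trees of the $n$-th layer satisfies
\[
\ord_p \kappa(X_n) = (\lambda n + \mu p^n)\, p^{(d-1)n} + O(p^{(d-1)n})
\]
with integers $\lambda = \lambda(X_\infty/X)$ and $\mu = \mu(X_\infty/X)$.
For $d = 1$ this is due to Gonet \cite{Gon22} and McGown--Valli\`eres \cite{MV24} in the unramified case, and to Gambheera--Valli\`eres \cite{GV} in general.
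For arbitrary $d$, see Kundu--M\"uller \cite{KM} and Kataoka \cite{Kat26}.
Writing $I_v \subset \Gamma$ for the inertia group of a vertex $v$, we absorb the usual ramification terms into
\begin{equation}\label{eq:lambda0}
\lambda^\circ(X_\infty/X) = \lambda(X_\infty/X) + \delta_{d,1} - \sum_{v :\ I_v \simeq \Z_p} \#(\Gamma/I_v)_{\mathrm{tors}},
\end{equation}
where $\delta_{d,1}$ is the Kronecker delta.

Now let $G$ be a finite group.
By a \emph{covering} we shall mean a $(\Gamma \times G)$-covering $\wtil{X}_\infty/X$ all of whose finite layers are connected.
Its quotients by $G$ and by $\Gamma$ are denoted by $X_\infty$ and $\wtil{X}$.
We write $\mu, \lambda, \lambda^\circ$ for the invariants of $X_\infty/X$, and $\wtil{\mu}, \wtil{\lambda}, \wtil{\lambda}^\circ$ for those of $\wtil{X}_\infty/\wtil{X}$.
Let $V$ be the set of vertices of $X$ that are unramified in $X_\infty/X$.
For $v \in V$, the inertia group of $v$ in $\wtil{X}_\infty/X$ is a subgroup $H_v$ of $G$.
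We call the family $\cH = (H_v)_{v \in V}$ the \emph{type} of the covering.

For a $p$-group $G$, Kataoka proved that $\wtil{\mu} = 0$ is equivalent to the conjunction of $\mu = 0$ and
\begin{quote}
$(\star)$ \quad $H_v$ is trivial for all $v \in V$,
\end{quote}
and that in this case
\begin{equation}\label{eq:old}
\wtil{\lambda}^\circ = \# G \cdot \lambda^\circ.
\end{equation}
This is \cite[Theorem 1.1]{Kat25} for $d = 1$ and \cite[Theorem 1.2]{Kat26} for general $d$, rewritten by means of \eqref{eq:lambda0}.
The unramified case had been treated by Ray--Valli\`eres \cite{RV} and Adachi--Mizuno--Tateno \cite{AMT}.
When $(\star)$ fails, these theorems say only that $\wtil{\mu} > 0$.

\subsection{Main theorems}

By a \emph{lattice} we mean a $\Z_p$-lattice of full rank in $\Q_p[G]$ that is stable under left multiplication by $G$.
For a subgroup $H$, let $N_H = \sum_{g \in H} g$ and $\widehat{H}^0(H, M) = M^H/N_H M$.
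We define
\[
h_{\cH}(M) = \sum_{v \in V} \ord_p \# \widehat{H}^0(H_v, M),
\qquad
h(\cH) = \max_M h_{\cH}(M).
\]
The maximum exists because $\widehat{H}^0(H, M)$ is a quotient of $M^H/(\# H) M^H$.
A lattice attaining it is called \emph{optimal}.
Let $k\cH$ be the family in which each $H_v$ is repeated $k$ times, so that $h(k\cH) = k\, h(\cH)$.

\begin{thm}\label{thm:mu}
Let $G$ be any finite group.
\begin{itemize}
\item[(1)] Every covering of type $\cH$ satisfies
\begin{equation}\label{eq:RH}
\wtil{\mu} \geq \mu + h(\cH).
\end{equation}
\item[(2)] There are constants $c_0, k_0$, depending only on $G$ and $p$, with the following property.
Every non-empty family $\cH$ is the type of a covering with $X_\infty/X$ unramified, $\mu = 0$, and $\wtil{\mu} \leq h(\cH) + c_0$.
If $\cH = k \cH'$ with $k \geq k_0$, the covering can be chosen with $\wtil{\mu} = h(\cH)$.
\item[(3)] If $G$ is a $p$-group, then
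\[
\#\{v \in V \mid H_v \neq 1\} \cdot \ord_p \# G \ \leq\ h(\cH) \ \leq\ \sum_{v \in V} [G : H_v] \ord_p \# H_v.
\]
\end{itemize}
\end{thm}

Equality in \eqref{eq:RH} will take the place of the hypothesis $\wtil{\mu} = 0$.
We say that $\cH$ is \emph{balanced} if there is a chain of optimal lattices
\[
M_0 \supset M_1 \supset \dots \supset M_s = p M_0
\]
such that $G$ acts trivially on every $M_{i-1}/M_i$.
This property is the same for $\cH$ and for $k\cH$.
For a matrix of indeterminates $x = (x_{uv})_{u, v \in V}$, put
\[
Q_{\cH}(x) = \frac{\det \bigl( x_{uv} \cdot \#(\xi \cap \eta) \bigr)_{(u, \xi), (v, \eta)}}{p^{h(\cH)} \det x} \bmod p,
\]
where $\xi \in G/H_u$ and $\eta \in G/H_v$.
We shall see that this is a well-defined polynomial over $\F_p$.
Let $L$ be the $V \times V$ block of the Laplacian matrix of $X_\infty/X$, whose entries lie in $\Z[\Gamma]$.
Its definition, and that of $\lambda(f)$ for a power series $f$, are recalled in \S \ref{sec:prelim}.

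\begin{thm}\label{thm:kida}
Let $G$ be a $p$-group and consider a covering of balanced type $\cH$.
Equality holds in \eqref{eq:RH} if and only if $Q_{\cH}(L) \neq 0$ in $\F_p[[\Gamma]]$.
In that case
\[
\wtil{\lambda}^\circ = \lambda^\circ + \lambda(Q_{\cH}(L)).
\]
\end{thm}

Both the criterion and the formula involve only the base tower and the inertia groups.
For normal inertia groups, and so for every abelian $G$, they can be expressed through Iwasawa invariants of graphs.
For $S \subset V$, let $X_\infty^S/X$ be the tower obtained from $X_\infty/X$ by making the vertices in $S$ totally ramified.
Let $a_S$ be the sum of $(\dim \rho)^2$ over the non-trivial irreducible complex representations $\rho$ of $G$ for which $S = \{v \in V \mid \rho(H_v) \neq 1\}$.

\begin{cor}\label{cor:normal}
Let $G$ be a $p$-group and suppose that all $H_v$ are normal.
Then $\cH$ is balanced and $h(\cH) = \sum_{v \in V} [G : H_v] \ord_p \# H_v$.
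Equality holds in \eqref{eq:RH} if and only if $\mu(X_\infty^S/X) = 0$ whenever $a_S > 0$, and then
\[
\wtil{\lambda}^\circ = \lambda^\circ + \sum_{S \subset V} a_S\, \lambda^\circ(X_\infty^S/X).
\]
\end{cor}

Under $(\star)$, the only non-zero $a_S$ is $a_\emptyset = \# G - 1$, and we get \eqref{eq:old}.
Together with Theorem \ref{thm:mu}, this recovers Kataoka's theorems.
Non-normal subgroups can also form balanced families.
For the Heisenberg group, the resulting formula involves the Laplacian twisted by Legendre symbols (\S \ref{ss:heis}).

One would like to drop the remaining hypotheses, but this is impossible.
Call a hypothesis on coverings \emph{sufficient for $\cH$} if, among the coverings that satisfy it and whose type is a multiple of $\cH$, the invariant $\wtil{\lambda}^\circ$ is determined by the tower $X_\infty/X$, the groups $H_v$, and $\wtil{\mu}$.

\begin{thm}\label{thm:converse}
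Let $G$ be a $p$-group and $\cH$ a non-empty family of subgroups.
\begin{itemize}
\item[(1)] The empty hypothesis is sufficient for $\cH$ if and only if $H_v = G$ for all $v$.
\item[(2)] The hypothesis $\mu = 0$ is sufficient for $\cH$ if and only if all $H_v$ are equal to one normal subgroup.
\item[(3)] Equality in \eqref{eq:RH} is sufficient for $\cH$ if and only if $\cH$ is balanced.
\end{itemize}
In each insufficient case, a single unramified tower can be chosen to carry any prescribed finite number of coverings that satisfy the hypothesis, have the same type and the same $\wtil{\mu}$, and have pairwise distinct $\wtil{\lambda}$.
\end{thm}

\begin{rem}
For every non-empty $\cH$, we identify the exact minimum of $\wtil{\mu} - \mu$ with the $p$-adic content $c(\cH)$ of an explicit determinant.
It can exceed $h(\cH)$, so one cannot always take $c_0 = 0$ (\S \ref{ss:gap}).
We do not have a cohomological expression for $c(\cH)$ in such cases.
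\end{rem}

The optimality of \eqref{eq:RH} rests on the theory of non-commutative rank, specifically on a theorem of Derksen--Makam \cite{DM}.
The idea of computing the valuation of a symbolic determinant by optimizing over lattices is taken from Hirai \cite{Hir}.
Factoring the Laplacian determinant over representations of $G$ is the method of \cite{RV}.
Towers in which extra vertices are made totally ramified also occur in Gambheera's computation of Fitting ideals for abelian coverings \cite{Gam}.

\subsection{Organization of this paper}

Section \ref{sec:prelim} expresses the Iwasawa invariants through a determinant $\Theta$.
Section \ref{sec:lattice} relates $\Theta$ to lattices and is purely algebraic.
The main theorems are proved in \S \ref{sec:main}, and \S \ref{sec:eg} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Voltage graphs and Iwasawa invariants}

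We use the conventions of \cite[\S 2]{Kat25}.
In particular, each edge $e$ has a source $s(e)$, a target $t(e)$, and an opposite edge.
Put $\wtil{\Gamma} = \Gamma \times G$.
By \cite[Proposition 2.12]{Kat25}, every $\wtil{\Gamma}$-covering of $X$ is derived from a voltage assignment $e \mapsto \alpha(e)\beta(e)$, with $\alpha(e) \in \Gamma$ and $\beta(e) \in G$, and from closed subgroups $\wtil{I}_v \subset \wtil{\Gamma}$.
The vertices above $v$ are the cosets in $\wtil{\Gamma}/\wtil{I}_v$.
The edges above $e$ are the pairs $(\sigma, e)$ with $\sigma \in \wtil{\Gamma}$, and $(\sigma, e)$ joins $\sigma \wtil{I}_{s(e)}$ to $\sigma \alpha(e) \beta(e) \wtil{I}_{t(e)}$.
We fix such data.
Then $v \in V$ if and only if $\wtil{I}_v$ is finite, in which case $\wtil{I}_v = H_v \subset G$.

Define $\wtil{L} \in \Mat_V(\Z[\Gamma][G])$ by
\[
\wtil{L}_{uv} = \delta_{u,v} \deg(u) - \sum_{s(e) = u,\ t(e) = v} \alpha(e) \beta(e),
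\]
where $\deg(u)$ counts all edges of $X$ with source $u$.
For any commutative ring $R$, let $\eps: R[G] \to R$ be the augmentation, applied entrywise to matrices.
We set $L = \eps \wtil{L}$.

For $0 \neq f \in \F_p[[\Gamma]]$, let $\lambda(f)$ be the number of prime factors of $f$, counted with multiplicity, that are associate to $\gamma - 1$ for some $\gamma \in \Gamma \setminus \Gamma^p$.
For $0 \neq f \in \Z_p[[\Gamma]]$, let $p^{\mu(f)}$ be the largest power of $p$ dividing $f$, and put $\lambda(f) = \lambda(p^{-\mu(f)} f \bmod p)$.
These are the invariants of Cuoco--Monsky \cite{CM}.
They are additive on products, and for $d = 1$ they are the usual ones.

We use the following known facts, for which see \cite[Theorem 1.1 and \S 3.3]{Kat26} and, when $d = 1$, \cite[\S 4]{Kat25}.
The determinant $\det L$ is non-zero, and
\begin{equation}\label{eq:known}
\mu = \mu(\det L), \qquad \lambda^\circ = \lambda(\det L).
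\end{equation}
Here an empty determinant is $1$.

\subsection{The determinant of a family of subgroups}

Let $\cH = (H_v)_{v \in V}$ be any finite family of subgroups of $G$, and put $n = n(\cH) = \sum_v [G : H_v]$.
For $A \in \Mat_V(R[G])$, write $A_{uv} = \sum_g A_{uv}(g)\, g$ and define an $n \times n$ determinant
\[
\Theta(A) = \Theta_{\cH}(A) = \det \Bigl( \sum_{a \in \xi,\ b \in \eta} A_{uv}(a^{-1} b) \Bigr)_{(u, \xi), (v, \eta)},
\qquad \xi \in G/H_u,\ \eta \in G/H_v.
\]
It is a homogeneous polynomial of degree $n$ over $\Z$ in the variables $A_{uv}(g)$.
Let $N$ be the diagonal matrix with entries $N_v = N_{H_v}$.
In the basis formed by the elements $\sum_{b \in \eta} b^{-1}$, the matrix above represents the operator
\[
NA : (w_v)_v \mapsto \Bigl( N_u \sum_v A_{uv} w_v \Bigr)_u \quad \text{on} \quad \bigoplus_v R[G]^{H_v}.
\]
In particular, $\Theta(1) \neq 0$.
If we put $A^{\top}_{uv}(g) = A_{vu}(g^{-1})$, then the $n \times n$ matrix of $A^\top$ is the transpose of that of $A$.

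The operator $NA$ preserves the direct summand $\bigoplus_v R N_G$ and acts there by the matrix $(\# H_u \cdot \eps A_{uv})$.
Hence
\begin{equation}\label{eq:factor}
\Theta(A) = \det(\eps A)\, \Theta'(A)
\end{equation}
for a polynomial $\Theta'$ over $\Z$.
Let $c(\cH)$ be the least $p$-adic valuation of a coefficient of $\Theta$.
By Gauss's lemma, it is also the least valuation of a coefficient of $\Theta'$.

\begin{lem}\label{lem:det}
For a covering of type $\cH$, we have $\Theta(\wtil{L}) \neq 0$ and
\[
\wtil{\mu} = \mu(\Theta(\wtil{L})) = \mu + \mu(\Theta'(\wtil{L})),
\qquad
\wtil{\lambda}^\circ = \lambda(\Theta(\wtil{L})) = \lambda^\circ + \lambda(\Theta'(\wtil{L})).
\]
In particular, $\wtil{\mu} \geq \mu + c(\cH)$.
\end{lem}

\begin{proof}
The vertices of $\wtil{X}$ that are unramified in $\wtil{X}_\infty/\wtil{X}$ are the pairs $(v, \eta)$ with $v \in V$ and $\eta \in G/H_v$.
Lift each of them to $\wtil{X}_\infty$ by the inclusion $G/H_v \subset \wtil{\Gamma}/H_v$.
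The vertex $(u, \xi)$ has degree $\# H_u \deg(u)$.
An edge $e$ from $u$ to $v$ gives one edge from $(u, \xi)$ to $(v, \eta)$, with voltage $\alpha(e)$, for each $(a, b) \in \xi \times \eta$ such that $a^{-1} b = \beta(e)$.
So the matrix that plays the role of $L$ for $\wtil{X}_\infty/\wtil{X}$ is the matrix defining $\Theta(\wtil{L})$.
Now apply \eqref{eq:known} to both towers and use \eqref{eq:factor}.
\end{proof}

\section{Determinants and lattices}\label{sec:lattice}

\subsection{The content of the determinant}\label{ss:content}

For a lattice $M$, put
\[
E(M) = \bigoplus_v M^{H_v}, \qquad F(M) = \bigoplus_v N_v M.
\]
These are free $\Z_p$-modules of rank $n$, and $F(M)$ has index $p^{h_{\cH}(M)}$ in $E(M)$.
For a $\Z_p$-algebra $R$ and $A \in \Mat_V(R[G])$, the formula defining $NA$ gives a map
\[
A_M : R \otimes E(M) \to R \otimes F(M).
\]
Choose bases in which the inclusion $F(M) \subset E(M)$ has determinant $p^{h_{\cH}(M)}$.
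Then we have the polynomial identity
\begin{equation}\label{eq:key}
\Theta(A) = p^{h_{\cH}(M)} \det A_M.
\end{equation}
It follows that $c(\cH) \geq h(\cH)$.
We may therefore define a polynomial over $\F_p$ by
\[
\Phi = \Phi_{\cH} = p^{-h(\cH)} \Theta \bmod p.
\]
It is the reduction of $\det A_M$ for any optimal $M$, and it is non-zero exactly when $c(\cH) = h(\cH)$.
By \eqref{eq:factor}, the polynomial $Q_{\cH}$ of the introduction is well defined: it is the restriction of $p^{-h(\cH)} \Theta' \bmod p$ to matrices with entries in $R \subset R[G]$.

We need the following result.
It combines King's description of semistability \cite[Proposition 3.1]{King}, for the generalized Kronecker quiver, with \cite[Theorem 1.8]{DM}.
The case $n = 1$ is trivial.

\begin{thm}\label{thm:DM}
Let $B_1, \dots, B_m$ be $n \times n$ matrices over an algebraically closed field.
Suppose that $\dim \sum_i B_i U \geq \dim U$ for every subspace $U$.
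Then for each $k \geq n$ there are $k \times k$ matrices $T_i$ such that $\sum_i T_i \otimes B_i$ is invertible.
\end{thm}

\begin{prop}\label{prop:minmax}
If $k \geq n(\cH)$, then $c(k\cH) = h(k\cH)$.
\end{prop}

\begin{proof}
Let $M$ be optimal.
For $u, v \in V$ and $g \in G$, let $B_{u,v,g} : E(M)/p \to F(M)/p$ be the map $A_M$ for the matrix $A$ whose only non-zero entry is $A_{uv} = g$.
Let $\cS$ be the span of these maps.

We claim that $\dim \cS U \geq \dim U$ for every subspace $U$ of $E(M)/p$.
Enlarging $U$ to the sum of its projections to the $v$-components does not change $\cS U$, so we may assume that $U$ is such a sum.
The space $\cS U$ is also the sum of its components.
Let $\bigoplus_v U_v \subset E(M)$ and $\bigoplus_v U'_v \subset F(M)$ be the inverse images of $U$ and $\cS U$.
Consider the lattice
\[
M' = pM + \sum_v \Z_p[G]\, U_v.
\]
We have $(M')^{H_v} \supset U_v$ and $N_v M' \subset U'_v$ for all $v$.
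Comparing indices gives
\[
h_{\cH}(M') \geq h_{\cH}(M) - (n - \dim U) + (n - \dim \cS U),
\]
and the claim follows from the optimality of $M$.

The claim remains true over $\ol{\F}_p$.
Indeed, the function $U \mapsto \dim U - \dim \cS U$ is supermodular, so the sum of two subspaces that maximize it also maximizes it.
The largest maximizer is thus stable under Frobenius, and so it is defined over $\F_p$.

Theorem \ref{thm:DM} now gives $k \times k$ matrices $T_{u,v,g}$ over $\ol{\F}_p$ for which $\sum T_{u,v,g} \otimes B_{u,v,g}$ is invertible.
This map is $A_M$ for the family $k\cH$ and the matrix $A$ whose $(u,v)$ block is $\sum_g T_{u,v,g}\, g$.
Hence $\Phi_{k\cH} \neq 0$.
\end{proof}

\begin{prop}\label{prop:uniform}
There are constants $c_0, k_0$, depending only on $G$ and $p$, such that $c(\cH) \leq h(\cH) + c_0$ and $c(k\cH) = h(k\cH)$ for all $\cH$ and all $k \geq k_0$.
\end{prop}

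\begin{proof}
Record a family by the multiplicity of each subgroup, and write the union of families additively.
Restricting $\Theta$ to block diagonal matrices gives
\begin{equation}\label{eq:subadd}
c(\cH + \cH') \leq c(\cH) + c(\cH').
\end{equation}
Each lattice $M$ gives a linear form $\cH \mapsto h_{\cH}(M)$.
Its coefficients are bounded non-negative integers, so only finitely many forms occur.
For each form, the families at which it equals $h$ are the integral points of a rational polyhedral cone.
By Gordan's lemma they form a finitely generated monoid, and $h$ is additive on this monoid.

Let $\cH_1, \dots, \cH_l$ be a list containing generators of all these monoids, and put $k_0 = \max_i n(\cH_i)$.
Every family can be written as $\cH = \sum_i m_i \cH_i$ with $h(\cH) = \sum_i m_i h(\cH_i)$.
By \eqref{eq:subadd},
\[
0 \leq c(k\cH) - h(k\cH) \leq \sum_{i=1}^l \bigl( c(k m_i \cH_i) - h(k m_i \cH_i) \bigr).
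\]
By Proposition \ref{prop:minmax}, the $i$-th term vanishes unless $0 < k m_i < k_0$.
Both assertions follow.
\end{proof}

\begin{lem}\label{lem:lower}
If $\# G = p^s$, there is a lattice $M$ such that $p^s$ divides $\# \widehat{H}^0(H, M)$ for every subgroup $H \neq 1$.
\end{lem}

\begin{proof}
Take a chief series $G = G_0 \supset \dots \supset G_s = 1$.
Let $P_j$ be the kernel of $\Z_p[G/G_j] \to \Z_p[G/G_{j-1}]$, and choose a $G$-submodule $P'_j \subset P_j$ of index $p$.
The module $M = \Z_p \oplus \bigoplus_{j=1}^s P'_j$ is isomorphic to a lattice in $\Q_p[G]$.

Let $\# H = p^e > 1$.
The group $\widehat{H}^0(H, \Z_p)$ has order $p^e$, and there are $s - e$ indices $j$ with $H \cap G_{j-1} = H \cap G_j$.
It suffices to show that $\widehat{H}^0(H, P'_j) \neq 0$ for these $j$.
The group $\ol{H} = H/(H \cap G_j)$ acts freely on both $G/G_j$ and $G/G_{j-1}$, so $P_j$ is a non-zero free $\Z_p[\ol{H}]$-module.
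If $H \cap G_j \neq 1$, then $N_H P'_j \subset p (P'_j)^H$ and $(P'_j)^H \neq 0$.
If $H \cap G_j = 1$, then $\widehat{H}^0(H, P'_j) \simeq \widehat{H}^{-1}(H, \F_p) \simeq \F_p$.
\end{proof}

\subsection{Balanced families}

We first note how to descend to the prime field.
Let $A \in \Mat_V(\F_{p^e}[G])$.
The regular representation $\F_{p^e} \to \Mat_e(\F_p)$ turns $A$ into a matrix $A'$ over $\F_p[G]$ for the family $e\cH$, and this operation commutes with $\eps$.
The map $A'_M$ is just $A_M$ regarded as an $\F_p$-linear map.
Therefore
\begin{equation}\label{eq:norm}
\Phi_{e\cH}(A') = \mathrm{Norm}_{\F_{p^e}/\F_p}\, \Phi_{\cH}(A).
\end{equation}

\begin{prop}\label{prop:bal}
For a $p$-group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] The family $\cH$ is balanced.
\item[(b)] For every $k \geq 1$, the polynomial identity $\Phi_{k\cH}(A) = \Phi_{k\cH}(\eps A)$ holds.
\end{itemize}
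\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b).
We may assume that $k = 1$ and $\Phi \neq 0$.
Let $A$ be the generic matrix, and let $R$ be the localization of $\Z_p[A_{uv}(g)]$ at the prime ideal $(p)$.
For every optimal $M$, the map $A_M$ is an isomorphism over $R$.
Let $M_0 \supset \dots \supset M_s$ be a chain as in the definition, and put $\Delta = \eps A - A$.
The entries of $\Delta$ lie in the augmentation ideal, so $N\Delta$ maps $R \otimes E(M_{i-1})$ into $R \otimes F(M_i)$.
Hence $T = (NA)^{-1} N\Delta$ maps $R \otimes E(M_{i-1})$ into $R \otimes E(M_i)$.
Thus $T$ is nilpotent on $R \otimes E(M_0)$ modulo $p$, and
\[
\Theta(\eps A)/\Theta(A) = \det(1 + T) \equiv 1 \pmod{pR}.
\]

(b) $\Rightarrow$ (a).
We are free to replace $\cH$ by a multiple.
By Proposition \ref{prop:minmax} and \eqref{eq:norm}, we may then choose $A \in \Mat_V(\Z_p[G])$ with $\ord_p \Theta(A) = h(\cH)$.
Put $W = \Q_p[G]$, and let $K = (K_{uv})$, with $K_{uv} \in \End_{\Q_p}(W)$, be the composite
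\[
W^V \xrightarrow{\ N\ } \bigoplus_v W^{H_v} \xrightarrow{(NA)^{-1}} \bigoplus_v W^{H_v} \subset W^V.
\]
By \eqref{eq:key}, a lattice $M$ is optimal if and only if $NA$ maps $E(M)$ onto $F(M)$.
Since $K(M^V) = (NA)^{-1} F(M)$, we obtain
\begin{equation}\label{eq:opt}
M \text{ is optimal} \iff K_{uv} M \subset M \text{ for all } u, v.
\end{equation}

Fix an optimal $M$.
Consider the subalgebra of $\End(M/pM)$ generated by $G$ and the $K_{uv}$, and let $\mathfrak{a}$ be its two-sided ideal generated by the elements $g - 1$.
This ideal is spanned by the semigroup of words in the $K_{uv}$ and the $g - 1$ that contain at least one factor $g - 1$.
We claim that every such word is nilpotent on $M/pM$.

If the word has no factor $K_{uv}$, this holds because $G$ is a $p$-group.
Otherwise, after a cyclic permutation, it has the form
\[
w = K_{u_1 v_1} y_1 \cdots K_{u_m v_m} y_m, \qquad y_i \in \Z_p[G],
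\]
with $\eps(y_j) = 0$ for some $j$.
Index the family $m\cH$ by $\Z/m\Z \times V$.
Let $\Delta$ be the matrix with entry $y_i$ in position $((i, v_i), (i+1, u_{i+1}))$ for each $i$, and with all other entries zero.
For an indeterminate $t$, we have
\[
\frac{\Theta_{m\cH}(A^{\oplus m} + t\Delta)}{\Theta_{m\cH}(A^{\oplus m})}
= \det \bigl( 1 + t K^{\oplus m} \Delta \bigm| (W^V)^m \bigr)
= \det \bigl( 1 - (-t)^m w \bigm| W \bigr).
\]
The first equality holds because $K^{\oplus m}\Delta$ has image in $(\bigoplus_v W^{H_v})^m$.
For the second, only the block columns $(i, u_i)$ of $K^{\oplus m} \Delta$ are non-zero, and the corresponding principal submatrix is cyclic with entries $K_{u_i v_i} y_i$.
By (b), the left side is unchanged modulo $p$ when $y_j$ is replaced by $0$, and after this replacement the right side is $1$.
Hence $\det(1 - (-t)^m w \mid M/pM) = 1$, which proves the claim.

By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously strictly triangularizable.
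So $\mathfrak{a}$ is nilpotent.
Let $M_i \subset M$ be the inverse image of $\mathfrak{a}^i (M/pM)$.
These lattices are optimal by \eqref{eq:opt}, they descend from $M$ to $pM$, and $G$ acts trivially on the successive quotients.
\end{proof}

\section{Kida's formula}\label{sec:main}

\subsection{The \texorpdfstring{$\mu$}{mu}-invariant}

Fix $\gamma \in \Gamma \setminus \Gamma^p$ and put $\theta = 2 - \gamma - \gamma^{-1}$.
Then $\mu(\theta) = 0$ and $\lambda(\theta) = 2$.
For a matrix $Y$ over $\Z[\wtil{\Gamma}]$ or $\F_p[\wtil{\Gamma}]$, let $Y^*$ be obtained by transposing and inverting all elements of $\wtil{\Gamma}$.

\begin{lem}\label{lem:real}
Let $\cH = (H_v)_{v \in V}$ be non-empty and let $q$ be a power of $p$.
Suppose that $Y_1, \dots, Y_r \in \Mat_V(\Z[\Gamma][G])$ have the same image under $\eps$.
Then there are an unramified tower $X_\infty/X$ with vertex set $V$ and $r$ coverings of type $\cH$ above it whose matrices satisfy $\wtil{L}_i \equiv \theta (Y_i + Y_i^*) \pmod q$.
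\end{lem}

\begin{proof}
Choose a finite set $\Sigma \subset \Gamma$ that contains $1$ and a basis of $\Gamma$, and such that the entries of all $\theta Y_i$ are supported on $\Sigma \times G$.
For $u, v \in V$, $\sigma \in \Sigma$, and $g \in G$, choose a positive integer $n_i(u, v, \sigma, g)$ congruent modulo $q$ to the coefficient of $\sigma g$ in $-(\theta Y_i)_{uv}$.
After adding multiples of $q$, we may assume that $n(u, v, \sigma) = \sum_g n_i(u, v, \sigma, g)$ does not depend on $i$.

Let $X$ have $n(u, v, \sigma)$ edges from $u$ to $v$ with $\alpha$-voltage $\sigma$, together with their opposites.
For the $i$-th covering, give $\beta$-voltage $g$ to $n_i(u, v, \sigma, g)$ of these edges, and take $\wtil{I}_v = H_v$.
The voltage adjacency matrix is congruent to $-\theta(Y_i + Y_i^*)$.
Sending every group element to $1$ kills $\theta$, so all degrees are divisible by $q$.
This gives the congruence.
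All layers are connected, because $X$ is connected and the voltages of the loops at any vertex topologically generate $\wtil{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Part (1) follows from Lemma \ref{lem:det} and $c(\cH) \geq h(\cH)$.
In part (3), the lower bound is Lemma \ref{lem:lower}, and the upper bound holds because $M^H$ has rank $[G : H]$.

For part (2), by Proposition \ref{prop:uniform} it is enough to find a covering above an unramified tower with $\wtil{\mu} = c(\cH)$.
Lemma \ref{lem:det} then forces $\mu = 0$.
Let $\Psi = p^{-c(\cH)} \Theta \bmod p$, which is a non-zero homogeneous polynomial.
Regard
\[
\Psi(Z_0 + Z_0^\top + \gamma Z_1 + \gamma^{-1} Z_1^\top)
\]
as a polynomial in the coefficients of two matrices $Z_0, Z_1$, over the fraction field of $\F_p[[\Gamma]]$.
It is non-zero, since setting $Z_0 = -\gamma^{-1} Z_1$ gives $\Psi((\gamma - \gamma^{-1}) Z_1)$.
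The ring $\F_p[\theta]$ is infinite, so this polynomial is non-zero at some $Z_0, Z_1 \in \Mat_V(\F_p[\theta][G])$.
As $\theta$ is fixed by inversion, $Y = Z_0 + \gamma Z_1$ satisfies $\Psi(Y + Y^*) \neq 0$.
Apply Lemma \ref{lem:real} to a lift of $Y$, with $q = p$.
The resulting covering has $\Psi(\wtil{L}) = \theta^n \Psi(Y + Y^*) \neq 0$, so $\wtil{\mu} = c(\cH)$.
\end{proof}

\subsection{The \texorpdfstring{$\lambda$}{lambda}-invariant}

\begin{proof}[Proof of Theorem \ref{thm:kida}]
By Proposition \ref{prop:bal}, we have $\Phi(A) = \Phi(\eps A)$.
Cancelling the non-zero polynomial $\det(\eps A)$ gives
\[
p^{-h(\cH)} \Theta'(A) \equiv Q_{\cH}(\eps A) \pmod p.
\]
Substitute $A = \wtil{L}$ and apply Lemma \ref{lem:det}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
The idempotents $e_v = N_v/\# H_v$ are central.
Hence $\Q_p[G]$ is the direct sum, over $S \subset V$, of the modules
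\[
W_S = \prod_{v \in S} (1 - e_v) \prod_{v \notin S} e_v \cdot \Q_p[G].
\]
We have $\dim W_S = a_S$ for $S \neq \emptyset$, and $\dim W_\emptyset = a_\emptyset + 1$.

Let $M$ be a lattice of the form $\bigoplus_S M_S$ with $M_S \subset W_S$.
Then $N_v M = (\# H_v) M^{H_v}$ for every $v$.
So $M$ attains the upper bound in Theorem \ref{thm:mu}(3) and is optimal.
Composition series of the modules $M_S/pM_S$ give a chain of lattices of the same form from $M$ to $pM$.
Since $G$ is a $p$-group, it acts trivially on the successive quotients, so $\cH$ is balanced.

Let $x^S$ denote $x$ with the rows and columns in $S$ deleted.
On $\bigoplus_v W_S^{H_v}$, the operator $Nx$ acts through the matrix $(\# H_u \cdot x_{uv})_{u, v \notin S}$.
Therefore
\[
Q_{\cH}(x) = \prod_{S \subset V} (\det x^S)^{a_S}.
\]
Finally, $L^S$ is the matrix attached to $X_\infty^S/X$.
The assertion follows from \eqref{eq:known} and Theorem \ref{thm:kida}.
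\end{proof}

\begin{rem}
For $d = 1$, the formula of Corollary \ref{cor:normal} takes the Riemann--Hurwitz form
\[
\wtil{\lambda} + 1 = (\lambda + 1) + \sum_{S \subset V} a_S \bigl( \lambda(X_\infty^S/X) + 1 \bigr) - \sum_{v} n_v (m_v - 1).
\]
The last sum runs over all vertices of $X$.
Here $m_v = \#(G \cap \wtil{I}_v)$, while $n_v = [\wtil{\Gamma} : \wtil{I}_v]$ for $v \notin V$ and $n_v = [G : H_v]$ for $v \in V$.
This follows from \eqref{eq:lambda0} and the identities $\sum_S a_S = \# G - 1$, $\sum_S a_S \# S = \sum_{v \in V} n_v (m_v - 1)$, and $\# G \cdot [\Gamma : I_v] = n_v m_v$ for $v \notin V$.
\end{rem}

\begin{rem}
The condition $Q_{\cH}(L) \neq 0$ is a generic one whenever $Q_{\cH} \neq 0$.
Suppose that each vertex in $V$ has a loop and that any two vertices in $V$ are joined by at least two edges.
Choose one orientation of each edge.
If the $\alpha$-voltages of these edges are linearly independent over $\Z$, as they are for almost all choices, then they are algebraically independent in $\F_p[[\Gamma]]$.
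So are the entries of $L$, and hence $Q_{\cH}(L) \neq 0$.
\end{rem}

\subsection{Necessity of the hypotheses}

\begin{lem}\label{lem:vary}
Let $B, D \in \Mat_V(\Z[G])$ with $\eps D = 0$.
Suppose that $\Theta(B + tD) = p^b \varphi(t)$, where $\varphi \in \Z[t]$ is non-zero modulo $p$ and $\varphi(0) \equiv 0 \pmod p$.
Then, for every $r$, some unramified tower carries $r$ coverings of type $2\cH$ with $\wtil{\mu} = 2b$ and pairwise distinct $\wtil{\lambda}$.
If $p \nmid \det(\eps B)$, this tower has $\mu = 0$.
\end{lem}

\begin{proof}
For $1 \leq m \leq r$, put $Z_m = B + \theta^m D$.
Apply Lemma \ref{lem:real} to the family $2\cH$ and the matrices $\left( \begin{smallmatrix} 0 & Z_m \\ 0 & 0 \end{smallmatrix} \right)$, with $q = p^{2b+1}$.
We obtain coverings of one tower such that, modulo $q$,
\[
\wtil{L}_m \equiv \theta \begin{pmatrix} 0 & Z_m \\ Z_m^\top & 0 \end{pmatrix},
\qquad
\Theta_{2\cH}(\wtil{L}_m) \equiv \pm\, p^{2b}\, \theta^{2n} \varphi(\theta^m)^2.
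\]
Let $a \geq 1$ be the order of vanishing of $\varphi \bmod p$ at $t = 0$.
By Lemma \ref{lem:det}, the $m$-th covering has $\wtil{\mu} = 2b$ and $\wtil{\lambda} + \delta_{d,1} = \wtil{\lambda}^\circ = 4n + 4am$.
The last assertion follows from $\det L \equiv \pm \theta^{2 \# V} \det(\eps B)^2 \pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We begin with sufficiency.
In (3) it is Theorem \ref{thm:kida}.
If all $H_v$ equal a normal subgroup $H$, then $Q_{\cH} = (\det x)^{[G:H] - 1}$.
Hence $\wtil{\lambda}^\circ = [G : H] \lambda^\circ$ as soon as $\mu = 0$ or $H = G$.
This gives sufficiency in (1) and (2).

For necessity in (1) and (2), put $D = (\# G - N_G) 1_V$.
It kills the $G$-invariants of $\Q_p[G]$ and acts as $\# G$ on their $G$-stable complement.
So the polynomial $\Theta(B + tD)$ is non-zero whenever $\det(\eps B) \neq 0$.
If moreover $\Theta(B) = 0$, then Lemma \ref{lem:vary} applies.

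(1) If some $H_v \neq G$, take $B = N_G 1_V$.
Then $\det(\eps B) \neq 0$.
The operator $NB$ has rank $\# V < n$, so $\Theta(B) = 0$.

(2) If the $H_v$ are not all equal to one normal subgroup, there are $u, v \in V$, possibly equal, and $g \in G$ such that $H = H_u$ differs from $H' = g H_v g^{-1}$.
Let $B$ be a monomial matrix with non-zero entries in $G$ and with $B_{uv} = g$.
Then $\det(\eps B) = \pm 1$.
Suppose that $\Theta(B) \neq 0$.
Then the block $N_H : \Q_p[G]^{H'} \to \Q_p[G]^{H}$ is bijective.
In particular $\# H = \# H'$, so $H'$ is a proper subgroup of $J = \langle H, H' \rangle$.
It is therefore contained in a normal subgroup $J'$ of index $p$ in $J$, and $H J' = J$.
But then $p N_{J'} - N_J$ is a non-zero element of $\Q_p[G]^{H'}$ killed by $N_H$, a contradiction.
Thus $\Theta(B) = 0$, and Lemma \ref{lem:vary} gives the required coverings with $\mu = 0$.

(3) Suppose that $\cH$ is not balanced.
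By Proposition \ref{prop:bal}, after replacing $\cH$ by a multiple, there is a matrix $A$ over $\ol{\F}_p[G]$ with $\Phi(A) \neq \Phi(\eps A)$.
Then $\Phi$ is non-constant on the line through $A$ and $\eps A$, and $\eps$ is constant on this line.
Hence there are matrices $B_0, B_1$ over $\ol{\F}_p[G]$ with
\[
\eps B_0 = \eps B_1, \qquad \Phi(B_0) = 0, \qquad \Phi(B_1) \neq 0.
\]
By \eqref{eq:norm}, after passing to a further multiple, we may take them over $\F_p[G]$.
Lift $B_0$ to a matrix $B$ over $\Z[G]$, and lift $B_1 - B_0$ to a matrix $D$ with $\eps D = 0$.
Lemma \ref{lem:vary} applies with $b = h(\cH)$.
The coverings it provides have $\wtil{\mu} = h(2\cH)$, so equality holds in \eqref{eq:RH} for all of them.
\end{proof}

\section{Examples}\label{sec:eg}

\subsection{Totally ramified vertices}

Let $G$ be a $p$-group and suppose that $H_v = G$ for all $v \in V$.
Then $Q_{\cH} = 1$, so with no assumption on $\mu$ we have
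\[
\wtil{\mu} = \mu + \# V \cdot \ord_p \# G, \qquad \wtil{\lambda}^\circ = \lambda^\circ.
\]
Case (a) of \cite[\S 5]{Kat25}, given there as an example in which $(\star)$ fails, is of this kind.
It has $\# G = p$, $\# V = m$, $\mu = 0$, and $\lambda = 1$.
Our formula gives $\wtil{\mu} = m$ and $\wtil{\lambda} = 1$, in agreement with the direct count of spanning trees there.

\subsection{The Heisenberg group}\label{ss:heis}

Let $p$ be odd, and let $G$ be the non-abelian group of order $p^3$ and exponent $p$, with center $\langle z \rangle$.
Suppose that each $H_v = \langle g_v \rangle$ is non-central of order $p$, and write $[g_u, g_v] = z^{\omega(u, v)}$.
Such subgroups fall into $p + 1$ conjugacy classes, which gives a partition $V = \coprod_{i \in \F_p \cup \{\infty\}} V_i$.
Put $r = \# V$, and let $x_i$ be the $V_i \times V_i$ block of $x$.

\begin{prop}
The family $\cH$ is balanced if and only if $\# V_i \leq r/2$ for all $i$.
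In that case $h(\cH) = r p (p+1)/2$ and, up to a non-zero constant,
\[
Q_{\cH}(x) = \prod_i (\det x_i)^{p-1} \cdot \det \left( \leg{\omega(u, v)} x_{uv} \right)^{p(p-1)}.
\]
\end{prop}

In particular, the value $r p^2$ suggested by Corollary \ref{cor:normal} is not a lower bound for $\wtil{\mu} - \mu$ when the inertia groups are not normal.

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity.
Over $\Q_p(\zeta)$ we have $\Theta = \prod_\rho \Theta_\rho^{\dim \rho}$, where $\rho$ runs over the irreducible representations and $\Theta_\rho$ is the determinant of $NA$ on $\bigoplus_v \rho^{H_v}$.
The trivial character contributes $p^r \det(\eps A)$.
For each $i$, there are $p - 1$ non-trivial characters that are trivial on the $i$-th class.
Each contributes $p^{\# V_i}$ times a polynomial congruent to $\det((\eps A)_i)$ modulo $\zeta - 1$.

There remain $p - 1$ representations of dimension $p$.
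Realize one of them on functions of $y \in \F_p$, with $G$ acting through translations and multiplications by $\zeta^{ay + b}$.
Let $\tau = \sum_y \zeta^{y^2}$, so that $\ord_p \tau = 1/2$.
With a suitable labelling of the classes, $\rho^{H_v}$ is the line spanned by
\[
\phi_v(y) = \zeta^{i y^2 + b_v y} \quad (v \in V_i,\ i \in \F_p),
\qquad
\phi_v(y) = \tau\, \delta_{y, b_v} \quad (v \in V_\infty),
\]
for some $b_v \in \F_p$.
An element of $G$ changes $\phi_v$ only by changing $b_v$ and multiplying by a power of $\zeta$.
For the standard Hermitian product we have $\langle \phi_u, \phi_u \rangle = p$, and hence $N_u g \phi_v = \langle g\phi_v, \phi_u \rangle \phi_u$.

If $u$ and $v$ lie in the same class, then $\langle g\phi_v, \phi_u \rangle$ is divisible by $p$, and it vanishes for a suitable $g$.
Suppose that $u \in V_i$ and $v \in V_j$ with $i \neq j$.
Evaluating a Gauss sum shows that $\langle g\phi_v, \phi_u \rangle$ is a power of $\zeta$ times
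\[
\leg{j - i} \tau \quad (i, j \neq \infty), \qquad \tau \quad (j = \infty), \qquad \leg{-1} \tau \quad (i = \infty).
\]
For suitable generators $g_v$ and $z$, these three signs are $\leg{\omega(u, v)}$.
Other choices only multiply rows and columns by signs.
Therefore
\[
\tau^{-r} \Theta_\rho(A) \equiv \pm \det \left( \leg{\omega(u, v)} \eps A_{uv} \right) \pmod{\zeta - 1}.
\]

The zero entries of the last matrix are exactly the diagonal blocks $V_i \times V_i$.
By Hall's theorem, its determinant is a non-zero polynomial if $\# V_i \leq r/2$ for all $i$.
In that case
\[
c(\cH) = r + (p-1) r + p(p-1) r/2 = r p (p+1)/2.
\]
The same computation applies to every $k\cH$.
Propositions \ref{prop:minmax} and \ref{prop:bal} then show that $h(\cH) = c(\cH)$ and that $\cH$ is balanced, and we read off $Q_{\cH}$.

Suppose instead that $\# V_i > r/2$.
Fix one $\rho$ of dimension $p$, and put $A_{uv} = x_{uv} g_{uv}$, with $g_{uv} \in G$ chosen so that $\langle g_{uv} \phi_v, \phi_u \rangle = 0$ for $u, v \in V_i$.
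Then $\eps A = x$.
The matrix of $\Theta_\rho(A)$ has a square zero block of size greater than $r/2$, so $\Theta(A) = 0$.
The same holds for all $k\cH$.
Condition (b) of Proposition \ref{prop:bal} would thus force $\Phi_{k\cH} = 0$ for all $k$, contrary to Proposition \ref{prop:minmax}.
\end{proof}

\subsection{A family for which the bound is not attained}\label{ss:gap}

For any finite-dimensional $\Q_p[G]$-module $W$, let $c_W(\cH)$ be the least valuation of a coefficient of $\det(NA \mid \bigoplus_v W^{H_v})$.
It is additive in $W$ by Gauss's lemma.
The evident analogues of \eqref{eq:key} and \eqref{eq:subadd} hold for $W$ and its $G$-stable lattices.

Let $p = 2$, and let $D = \langle a, s \mid a^8 = s^2 = (sa)^2 = 1 \rangle$.
The group $G = \{\pm 1\}^D \rtimes D$ acts irreducibly on $W = \Q_2[D]$ by sign changes and left translations.
Let $H$ be generated by $s$ and the sign changes at the ten elements outside $\langle s \rangle \{1, a, a^3\}$.
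Let $\cH$ consist of $H$ alone.

For $M = \Z_2[D]$, the module $M^H$ has basis $m_i = (1 + s) a^i$ with $i \in \{0, 1, 3\}$, and $N_H M = 2^{10} M^H$.
If $g \in G$ has image $y \in D$, then the coefficient of $2^{10} m_i$ in $N_H g m_j$ is congruent modulo $2$ to
\[
\# \bigl( y \langle s \rangle \cap \langle s \rangle a^{i-j} \bigr).
\]
For $i = j$ this number is even.
For $i \neq j$ it is $1$ if $y \in \langle s \rangle a^{i-j} \langle s \rangle$, and $0$ otherwise.
The double cosets of $a^{\pm 1}$, $a^{\pm 2}$, $a^{\pm 3}$ are three distinct sets.
Hence
\[
A_M \equiv \begin{pmatrix} 0 & T_1 & T_3 \\ T_1 & 0 & T_2 \\ T_3 & T_2 & 0 \end{pmatrix} \pmod 2
\]
with independent linear forms $T_1, T_2, T_3$.
This matrix is singular in characteristic $2$, so $c_W(\cH) > h_{\cH}(M)$.

For $2\cH$, the $T_i$ become arbitrary $2 \times 2$ matrices.
Take $T_1 = 1$, $T_2 = \left( \begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix} \right)$, and $T_3 = \left( \begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix} \right)$.
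The Schur complement is then $T_2 T_3 + T_3 T_2 = 1$, so $c_W(2\cH) = 2 h_{\cH}(M) < 2 c_W(\cH)$.
Write $\Q_2[G] \simeq W \oplus W'$ and apply \eqref{eq:subadd} to $W'$.
We get
\[
2 h(\cH) \leq c(2\cH) < 2 c(\cH).
\]
By Lemma \ref{lem:det}, the inequality \eqref{eq:RH} is strict for every covering of this type.

\end{document}
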